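\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\rr{{\mathbb R}}
\def\su{\subset}
\def\se{\setminus}
\def\ep{\varepsilon}
\def\emp{\emptyset}
\def\ol{\overline}
\def\sd{\mathbin{\triangle}}
\def\proof{{\bf Proof.} }

\begin{document}
\title{Translating measurable sets:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short direct proof of a theorem of Laczkovich: if $A,B\su \rr$ are
compact and $B$ has positive upper density at each of its points, then
$A+B=N+B$ for some closed null subset $N$ of $A$. The set $N$ is given by a
formula, in terms of Cantor-type sets obtained by repeated halving. The same
halving lemma yields, in a few lines, Laczkovich's theorems on translates and
sums of measurable sets, and shows that their $G_\delta$ and $F_\sigma$
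hypotheses can be omitted.
\end{abstract}

\section{Introduction and main results}
Following Laczkovich \cite{L}, we use the phrase {\it $A$ can be translated
into $B$} to mean that $A+x\su B$ for some $x\in \rr$. For subsets of $\rr$ we
write $A\pm B=\{ a\pm b\colon a\in A,\ b\in B\}$ and $B^c=\rr \se B$. We write
$|A|$ for Lebesgue measure, and call sets of measure zero {\it null}. The {\it
upper density} $\ol d(A,x)$ is the upper limit of $|A\cap [x-r,x+r]|/(2r)$ as
$r\to 0+$. If this ratio tends to $1$, then $x$ is a {\it density point} of $A$.

Can we decide whether $A$ can be translated into $B$ by looking only at the
null subsets of $A$? Laczkovich showed that for measurable sets we can, if a
null set of exceptions is allowed.
\begin{theorem}\label{t1}
Let $A$ and $B$ be measurable sets such that each null subset of $A$ can be
translated into $B$. Then, for some $x\in \rr$, we have $a+x\in B$ for almost
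every $a\in A$.
\end{theorem}
Exceptions do occur, as $A=\rr$ and $B=\rr \se \{ 0\}$ show. They can be avoided
if $B$ is {\it $d$-closed}, meaning that $B$ is measurable and all points of
$B^c$ are density points of $B^c$.
\begin{theorem}\label{t2}
If, in Theorem \ref{t1}, the set $B$ is $d$-closed, then the whole of $A$ can be
translated into $B$.
\end{theorem}
This is a consequence of the following statement about sums.
\begin{theorem}\label{t3}
Let $A,B\su \rr$ be measurable, with $\ol d(B,b)>0$ for all $b\in B$. Then
$A+B=N+B$ for some null subset $N$ of $A$.
\end{theorem}
The deduction is the one in \cite{L}. For any set $E$, the inclusion $E+x\su B$
is equivalent to $-x\notin E-B^c$. If $B$ is $d$-closed, then Theorem \ref{t3}
applies to $A$ and $-B^c$, and gives a null set $N\su A$ with $N-B^c=A-B^c$.
Hence every translation that takes $N$ into $B$ also takes $A$ into $B$, and
Theorem \ref{t2} follows.

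The main theorem of \cite{L} asserts that in the compact case $N$ can be chosen
closed.
\begin{theorem}\label{t4}
Let $A,B\su \rr$ be compact, with $\ol d(B,b)>0$ for all $b\in B$. Then
$A+B=N+B$ for some closed null subset $N$ of $A$.
\end{theorem}
Theorems \ref{t1} and \ref{t4} are Theorems 1.1 and 1.5 of \cite{L}. Theorems
\ref{t2} and \ref{t3} are proved there (as Theorems 1.2 and 1.4) under the
additional assumption that $B$ is $G_\delta$ and $F_\sigma$, respectively. In
Section 2 we derive these results from a single elementary lemma. Section 3
shows that in Theorem \ref{t4} it is not enough for $B$ to be closed.

We add some remarks on the proofs and on earlier work.

{\it Remarks on Theorem \ref{t4}.} The task is to find a closed null subset of
$A$ that meets every nonempty set of the form $A\cap (x-B)$. In \cite{L} a
minimal closed set meeting all of them is obtained by a transfinite argument,
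and is then shown to be null by contradiction. We use instead the fact that the
sets $A\cap (x-B)$ are almost invariant under small translations, uniformly in
$x$. So if we cut the line into very short equal intervals and discard every
second one, then each of these sets keeps about half of its measure. Repeating
this step gives Lemma \ref{l1}, after which $N$ can be written down; see
\eqref{eN}. We retain from \cite{L} the way the density hypothesis is used: the
function $x\mapsto |A\cap (x-B)|$ is continuous, and is positive on the compact
set $a+B$ when $a$ is a density point of $A$.

{\it Remarks on Theorems \ref{t1} and \ref{t3}.} In \cite{L} these are deduced
from Theorem \ref{t4}. This requires compact subsets of $B$ that inherit the
density hypothesis, and they are produced by an iterated use of Vitali's
covering theorem followed by a Luzin--Menchoff type construction
\cite[Lemmas 2.1 and 2.2]{L}. Lemma \ref{l1} has no density hypothesis, so any
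compact approximation will do, and both constructions become unnecessary. Our
proof of Theorem \ref{t1} does not involve density at all.

{\it Remarks on related constructions.} Erd\H os, Kunen and Mauldin
\cite[Theorem 1]{EKM} found, for each nonempty perfect set $B$, a perfect null
set $N$ with $N+B=\rr$. Elia\v s \cite{E} showed that such an $N$ can be defined
by periodic conditions imposed at a sparse sequence of scales, and the set in
Lemma \ref{l1} is of this general kind. A related device, a choice at each scale
between two points according to their position modulo a period, appears in
Yavicoli's construction of a null set meeting all affine copies of a perfect set
\cite{Y}. In these results the null set need not lie in a prescribed set $A$,
and we do not use them.

\section{Proof of Theorems \ref{t1}, \ref{t3} and \ref{t4}}
For measurable sets $A,B\su \rr$ we put
$$S_x=A\cap (x-B)\qquad (x\in \rr ).$$
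Thus, for $N\su A$, we have $x\in N+B$ if and only if $N$ meets $S_x$.

We use three standard facts: the inner regularity of Lebesgue measure;
Lebesgue's theorem that almost every point of a measurable set is a density
point of it; and the continuity of translation, that is, $|E\sd (E+h)|\to 0$ as
$h\to 0$ for every compact set $E$.

\begin{lemma}\label{l1}
If $A,B$ are compact and $\ep >0$, then some closed null set $Z\su \rr$ meets
every $S_x$ with $|S_x|>\ep$.
\end{lemma}
\proof
Let $h_0=1$. By the continuity of translation we can choose $h_1,h_2,\ldots >0$
such that $h_{n-1}$ is an integer multiple of $2h_n$, and
$|A\se (A+h_n)|+|B\se (B-h_n)|<\ep /3^n$. Since
$S_x+h=(A+h)\cap (x-(B-h))$, we have
\begin{equation}\label{e1}
|S_x\se (S_x+h_n)|<\ep /3^n\qquad (x\in \rr ,\ n\ge 1).
\end{equation}
Start with $D_0=\rr$, divided into the intervals $[j,j+1]$, $j\in {\mathbb Z}$.
To obtain $D_n$, cut each interval of $D_{n-1}$ into pieces of length $2h_n$ and
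keep the closed left half of every piece. Each step halves the measure in
$[j,j+1]$, so $Z=\bigcap_n D_n$ is a closed null set.

Let $S=S_x$ have measure greater than $\ep$. As $D_{n-1}=D_n\cup (D_n+h_n)$, the
set $S\cap D_{n-1}$ is covered by the three sets $S\cap D_n$,
$(S\cap D_n)+h_n$ and $S\se (S+h_n)$. By \eqref{e1},
$$|S\cap D_{n-1}|\le 2|S\cap D_n|+\ep /3^n ,$$
and induction gives $|S\cap D_n|>\ep /3^n$ for all $n\ge 0$. The nested compact
sets $S\cap D_n$ are therefore nonempty, and so is their intersection $S\cap Z$.
\hfill $\square$

\medskip
The version for measurable sets, needed only for Theorems \ref{t1} and
\ref{t3}, follows at once.
\begin{lemma}\label{l2}
If $A,B$ are measurable, then some null set $Z\su \rr$ meets every $S_x$ of
positive measure.
\end{lemma}
\proof
Take increasing sequences of compact sets $A_n\su A$ and $B_n\su B$ that exhaust
$A$ and $B$ up to null sets. Let $Z_n$ be given by Lemma \ref{l1} for $A_n$,
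$B_n$ and $\ep =1/n$, and put $Z=\bigcup_n Z_n$. We have
$|A_n\cap (x-B_n)|\to |S_x|$. So if $|S_x|>0$, then $|A_n\cap (x-B_n)|>1/n$ for
some $n$, and $Z_n$ meets $S_x$. \hfill $\square$

\medskip
The density hypothesis on $B$ enters only through the following observation:
\begin{equation}\label{e2}
\text{if $a$ is a density point of $A$ and $\ol d(B,b)>0$, then $|S_{a+b}|>0$.}
\end{equation}
This holds because, at the point $a$, the set $a+b-B$ has positive upper density
while $A^c$ has upper density zero.

\subsection*{Proof of Theorem \ref{t4}}
The function $x\mapsto |S_x|$ is continuous, since
$|S_x\sd S_{x+h}|\le |B\sd (B-h)|$. Hence the sets
$K_n=\{ x\in \rr \colon |S_x|\le 1/n\}$ are closed and, $B$ being compact, so
are the sets $K_n-B$. By Lemma \ref{l1} there are closed null sets $Z_n$ such
that $Z_n$ meets $S_x$ whenever $x\notin K_n$. Passing to finite unions, we may
assume $Z_1\su Z_2\su \ldots$. Define a closed subset of $A$ by
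\begin{equation}\label{eN}
N=A\cap \bigcap_{n=1}^\infty \bigl( Z_n\cup (K_n-B)\bigr) .
\end{equation}

{\it $N$ is null.} Let $a\in N$ be a density point of $A$. By \eqref{e2}, the
continuous function $x\mapsto |S_x|$ is positive on the compact set $a+B$, so
$a+B$ is disjoint from some $K_n$. Then $a\notin K_n-B$, and hence $a\in Z_n$.
Thus almost every point of $N$ lies in the null set $\bigcup_n Z_n$.

{\it $N$ meets every nonempty $S_x$.} Note that $S_x\su K_n-B$ whenever
$x\in K_n$. So if $x$ belongs to every $K_n$, then $S_x\su N$. Otherwise let $k$
be the least index with $x\notin K_k$, and take a point of $S_x\cap Z_k$. It
lies in $K_n-B$ for $n<k$ and in $Z_n$ for $n\ge k$, hence in $N$.

Therefore $N+B=A+B$. \hfill $\square$

\subsection*{Proof of Theorem \ref{t3}}
Let $Z$ be as in Lemma \ref{l2}, and let $A_0$ consist of those points of $A$
that are not density points of $A$. Then $N=A_0\cup (A\cap Z)$ is a null subset
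of $A$. Let $a\in A$ and $b\in B$. If $a\in A_0$, then clearly $a+b\in N+B$. If
not, then $|S_{a+b}|>0$ by \eqref{e2}, so $A\cap Z$ meets $S_{a+b}$, and again
$a+b\in N+B$. \hfill $\square$

\subsection*{Proof of Theorem \ref{t1}}
Lemma \ref{l2}, applied to $A$ and $-B^c$, gives a null set $Z$ that meets
$$E_x=A\cap (B^c-x)=\{ a\in A\colon a+x\notin B\}$$
whenever $|E_x|>0$. By assumption, $(A\cap Z)+x\su B$ for some $x$. For this $x$
the set $E_x$ is disjoint from $Z$, and so it is null. \hfill $\square$

\section{An example}
Theorem \ref{t3} needs no topological assumption on $B$. In the proof of Theorem
\ref{t4}, on the other hand, the compactness of $B$ was used to keep $|S_x|$
away from zero on $a+B$. Without such a bound the conclusion can fail, even if
$A$ is an interval. (For compact perfect sets without the density hypothesis, a
counterexample is given in \cite[Theorem 3.1]{L}.)
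\begin{theorem}\label{ex}
Let $A=[0,1]$ and $B=\bigcup_{n=1}^\infty [3n,3n+1/n]$. Then $B$ is closed and
has positive upper density at each of its points, but the only closed set
$N\su A$ with $N+B=A+B$ is $A$ itself.
\end{theorem}
\proof
The assertions about $B$ are clear. Suppose that $N\su A$ and $N+B=A+B$. Given
$t\in [0,1]$ and $n\ge 1$, write $t+3n=u+b$ with $u\in N$ and $b\in B$. Then
$|b-3n|=|t-u|\le 1$, which forces $b\in [3n,3n+1/n]$, and hence $|t-u|\le 1/n$.
So $N$ is dense in $[0,1]$. \hfill $\square$

\end{document}
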